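\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{de}[teo]{Definition}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}
\newtheorem{lem}[teo]{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\co}{{\mathcal O}}
\newcommand{\gp}{\mathbb{P}}
\newcommand{\gz}{\mathbb{Z}}
\newcommand{\gq}{\mathbb{Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\divi}{\operatorname{div}}

\title[Non-Mori dream blow-ups in positive characteristic]{Non-Mori dream blow-ups of toric surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the blow-up $X$, at a general point, of a projective toric surface of Picard number one over an algebraically closed field of positive characteristic. By a theorem of Cutkosky, $X$ is a Mori dream space whenever it contains two curves of negative self-intersection. Gonz\'alez-Anaya, Gonz\'alez and Karu conjectured that a specific surface $X$ is not a Mori dream space in characteristic two. In this paper, we prove their conjecture. We also provide, in every positive characteristic, infinitely many explicit surfaces $X$ which are not Mori dream spaces. As a consequence we obtain, in every positive characteristic, a finite subgroup of the torus of $\gp^2$ whose ideal has a non-Noetherian symbolic Rees algebra.
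\end{abstract}

\maketitle

\section{Introduction}

In \cite{ggk3}, Gonz\'alez-Anaya, Gonz\'alez and Karu study the blow-up $X$, at a general point, of the toric surface $X_\Delta$ given by a rational triangle $\Delta$. In characteristic zero many of these surfaces fail to be Mori dream spaces. They point out that no such failure is known in positive characteristic, and they conjecture that the triangle with vertices $(-1/7,0)$, $(8/7,0)$ and $(3,7)$ gives one in characteristic two \cite[Section 1]{ggk3}. Our first aim is to prove this conjecture. The second one is to construct examples in {\it every} positive characteristic.

The problem comes from commutative algebra. Cutkosky \cite{cut} related the finite generation of the symbolic Rees algebra of a space monomial curve to the geometry of the blow-up of a weighted projective plane. In the later language of Hu and Keel \cite{hk}, the algebra is Noetherian exactly when the blow-up is a Mori dream space, that is, when its Cox ring is finitely generated. Goto, Nishida and Watanabe \cite{gnw} found the first space monomial curves for which this fails, and many other triangles have been added since then (see \cite{gk,ggk1} and the survey \cite{cas}). These examples are in characteristic zero.

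Positive characteristic is different. Let $E$ be the exceptional curve of $X$. If $X$ contains an irreducible curve $C\neq E$ with $C^2<0$, then Artin's contractibility theorem \cite{art} implies that $X$ is a Mori dream space \cite{cut}. When $C^2=0$, the question is whether some multiple of $C$ moves. The normal bundle of $C$ gives no obstruction, because it is defined over a finite field and so it is torsion. Moreover, the obstruction to moving a given multiple can disappear when that multiple is multiplied by a power of the characteristic. Thus infinitely many linear systems have to be controlled at the same time.

Totaro \cite{tot} gave the first smooth surfaces over finite fields with a nef curve no multiple of which moves. Sannai and Tanaka \cite{st} constructed, over any field, a prime ideal in twelve variables with non-Noetherian symbolic Rees algebra. Castravet, Laface, Tevelev and Ugaglia \cite{cltu} found, in every characteristic, toric surfaces whose blow-up at a general point has a non-polyhedral pseudo-effective cone. This last phenomenon cannot occur for triangles, since $X$ has Picard number two.

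Throughout the paper, $k$ is an algebraically closed field of characteristic $p>0$. Our first main result, Theorem \ref{teoA} in the paper, is the conjecture in \cite{ggk3}.

\begin{theorem*}[A]
Assume that $p=2$ and let $\Delta$ be the triangle with vertices $(-1/7,0)$, $(8/7,0)$ and $(3,7)$. Then the blow-up of $X_\Delta$ at a general point is not a Mori dream space.
\end{theorem*}

The second one, Theorem \ref{teoB}, covers all positive characteristics.

\begin{theorem*}[B]
Let $m\geq 2$ be an integer and $q$ a power of $p$ such that $p$ divides neither $m+1$ nor $\lfloor q/(m+1)\rfloor$. Let $\Delta$ be the triangle with vertices
\[
\left(\frac{-1}{(m+1)(q+1)},\,0\right),\quad
\left(m-1+\frac{q}{(m+1)(q+1)},\,0\right),\quad (m,\,m+1).
\]
Then the blow-up of $X_\Delta$ at a general point is not a Mori dream space.
\end{theorem*}

Notice that the hypotheses hold whenever $q>1$ and $q\equiv 1 \pmod{m+1}$. Hence each $m\geq 2$ with $p\nmid m+1$ gives infinitely many examples in characteristic $p$. The toric surfaces in both theorems are quotients of $\gp^2$, which leads to the following consequence (Theorem \ref{teoC}).

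\begin{theorem*}[C]
For every prime $p$, the torus of $\gp^2_k$ has a finite subgroup, of order prime to $p$, whose homogeneous ideal has a non-Noetherian symbolic Rees algebra.
\end{theorem*}

Our toric surfaces are not weighted projective planes (Remark \ref{fake}), so we make no claim about space monomial curves.

In all our examples, $X$ contains a rational curve $C$ with $C^2=0$ which passes through two singular points. These curves are known: they come from \cite{ggk3} in Theorem A and from \cite{ggk1} in Theorem B. What we prove is that none of their multiples moves. To do so, we compare local equations of a multiple of $C$ at the two singular points by means of the divisorial valuation of $C$. The idea of measuring the discrepancy between local equations order by order is due to Ueda \cite{ueda}, and Totaro \cite{tot} showed, in a different situation, that the obstructions for all the multiples of a curve can be linked to each other in positive characteristic. Our criterion, Theorem \ref{crit}, needs only the first term of the discrepancy.

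Section \ref{PRE} introduces the surfaces and the valuation, and Section \ref{CRIT} proves the criterion. Sections \ref{CONJ}, \ref{FAM} and \ref{REES} contain the proofs of Theorems A, B and C, respectively.

\section{Preliminaries}\label{PRE}

\subsection{Admissible pairs}

We refer to \cite{cls} for toric surfaces. Let $T=\operatorname{Spec}k[x^{\pm1},y^{\pm1}]$ and $e=(1,1)\in T$. The support of a Laurent polynomial is the set of exponents $(i,j)$ of the monomials $x^iy^j$ which appear in it.

Let $\Delta$ be a triangle with vertices
\[
P_1=(\alpha_1,0),\qquad P_2=(\alpha_2,0),\qquad P_3=(m,h),
\]
where $\alpha_1<\alpha_2$ are rational numbers and $m,h$ are positive integers. Denote by $\sigma_i$ the cone spanned by $\Delta-P_i$. The toric surface $X_\Delta$ is covered by the charts $V_i=\operatorname{Spec}k[\sigma_i\cap\gz^2]$, and $o_i\in V_i$ will be the fixed point of the torus. We write $D_0$, $D_1$, $D_2$ for the invariant curves given by the sides $P_1P_2$, $P_1P_3$, $P_2P_3$, respectively. Thus $V_1$, $V_2$, $V_3$ are the respective complements of $D_2$, $D_1$, $D_0$.

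Let $\pi:X\rightarrow X_\Delta$ be the blow-up at $e$ and $E$ its exceptional curve. Blowing up any other point of $T$ gives an isomorphic surface. The surface $X$ is normal, projective and $\gq$-factorial. We identify $X\setminus E$ with $X_\Delta\setminus\{e\}$.

\begin{de}\label{adm}
{\rm
Let $\xi$ be a Laurent polynomial. The pair $(\Delta,\xi)$ is \emph{admissible} if there exist positive integers $b,\ell$ such that, setting
\[
A=xy^\ell-1,\qquad B=y-1,\qquad a=A/B,
\]
the following conditions hold.
\begin{itemize}
\item[(a)] The Newton polygon of $\xi$ is the triangle $\Gamma$ with vertices $(0,0)$, $(b,0)$ and $(m,h)$; moreover $\gcd(m,h)=1$ and $\operatorname{mult}_e\xi\geq m$.
\item[(b)] Each of the linear forms $(i,j)\mapsto i$ and $(i,j)\mapsto \ell i-j$ maps $\Gamma$ onto an interval of length $m$.
\item[(c)] $\alpha_1<0$, $\alpha_2>b$ and $h(\alpha_2-\alpha_1)=m^2$. In lowest terms, $\alpha_1$ and $\alpha_2$ have the same denominator $M>1$, which is a multiple of $h$.
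\item[(d)] $(1,\ell)\in\sigma_1$ and $(0,1)\in\sigma_2$.
\item[(e)] The function field of the curve $\xi=0$ of $T$ is $k(t)$, for an element $t$ such that $x=t^h$ and $a=t^m$ on this curve.
\end{itemize}
}
\end{de}

By (a), $\Gamma$ is a triangle with a side of lattice length one, so it is not a non-trivial Minkowski sum of lattice polygons. Therefore $\xi$ is irreducible and divides neither $A$ nor $B$, and (e) makes sense.

Until the end of Section \ref{CRIT} we fix an admissible pair. Let $\bar C\subset X_\Delta$ be the closure of the curve $\xi=0$ and $C\subset X$ its strict transform. Set
\[
F_1=\frac{x^{-M\alpha_1}\xi^M}{A^{mM}},\qquad
F_2=\frac{x^{-M\alpha_2}\xi^M}{B^{mM}}.
\]
By (c), these rational functions satisfy
\begin{equation}\label{ratio}
F_2/F_1=\left(a^h/x^m\right)^{mM/h}.
\end{equation}

\begin{pro}\label{geom}
With the above notation, the following statements hold.
\begin{itemize}
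\item[(1)] $C^2=0$; in particular, $C$ is nef.
\item[(2)] For $i=1,2$ and $j\in\gz$, the divisor $jC$ is Cartier at $o_i$ if, and only if, $M$ divides $j$. Moreover, $C\cap(D_1\cup D_2)=\{o_1,o_2\}$.
\item[(3)] At every point of $C\setminus\{o_2\}$, $A$ is a local equation of $E$ and $F_1$ is a local equation of $MC$. The same is true for $B$ and $F_2$ at every point of $C\setminus\{o_1\}$.
\end{itemize}
\end{pro}

\begin{proof}
The restriction of $\xi$ to either of the subtori $A=0$ and $B=0$ is a non-zero Laurent polynomial in one variable. By (b), its exponents lie in an interval of length $m$ and, by (a), it vanishes at $e$ to order at least $m$. Hence this order is exactly $m$ and there is no other zero. It follows that $\operatorname{mult}_e\xi=m$, that both subtori meet $\bar C$ only at $e$, and that their tangent lines at $e$ are not in the tangent cone of $\bar C$.

Every side of $\Delta$ meets $\Gamma\subset\Delta$. Therefore $\divi(\xi)=\bar C-H_\Delta$, where $H_\Delta$ is the invariant Weil divisor with polygon $\Delta$. So $\bar C^2=2\operatorname{area}(\Delta)=m^2$, which gives (1).

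The divisor $jH_\Delta$ is Cartier at $o_i$ exactly when $jP_i\in\gz^2$. This proves the first assertion in (2) and, as $M>1$, it shows that $o_1,o_2\in C$. The sides $P_1P_3$ and $P_2P_3$ meet $\Gamma$ only at $P_3$. Thus the equation $x^{-m}y^{-h}\xi$ of $\bar C$ in $V_3$ restricts to a non-zero constant on $(D_1\cup D_2)\cap V_3$, which completes the proof of (2).

For $i=1,2$, the function $x^{-M\alpha_i}\xi^M$ is an equation of $M\bar C$ in $V_i$, and $\bar C\setminus\{o_{3-i}\}\subset V_i$. By (d), $A$ is regular on $V_1$, and it takes the value $-1$ along $D_0\cap V_1$. Together with the first paragraph, this shows that $A$ is a local equation of $E$ at every point of $C\setminus\{o_2\}$. The assertion on $F_1$ follows from the equality $\pi^*\bar C=C+mE$. The argument for $B$ and $F_2$ is the same.
\end{proof}

Consider the following subrings of $K=k(x,y)$:
\[
R_1=\bigcap_{z\in C\setminus\{o_2\}}\co_{X,z},\qquad
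R_2=\bigcap_{z\in C\setminus\{o_1\}}\co_{X,z}.
\]
Then $F_i\in R_i$. If $g\in R_i$ vanishes along $C$, then $1+g$ is a unit of $R_i$. The next lemma provides the other elements of these rings that we need.

\begin{lem}\label{member}
Set $A_1=A$ and $A_2=B$. Let $i\in\{1,2\}$, let $n,c\geq0$ be integers, and let $G$ be a Laurent polynomial such that $\operatorname{mult}_eG\geq c$ and $nP_i+\operatorname{supp}(G)\subset\sigma_i$. Then $G\xi^n/A_i^{mn+c}\in R_i$.
\end{lem}

\begin{proof}
The support of $\xi^n$ is contained in $nP_i+\sigma_i$, so $G\xi^n$ is regular on $V_i$. Its multiplicity at $e$ is at least $mn+c$, and we conclude by Proposition \ref{geom}(3).
\end{proof}

\subsection{The valuation of $C$ and initial coefficients}

Let $\nu$ be the divisorial valuation of $K$ defined by $C$. It extends uniquely to the perfect closure $K^{\rm perf}$, with value group $\gz[1/p]$ and residue field $k(t)^{\rm perf}$. We set $\nu(0)=\infty$, and $g|_C$ denotes the residue of an element $g$ with $\nu(g)\geq0$. The function
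\[
\eta=\xi/B^m
\]
has value $1$.

Let $k[t^{\gq}]$ be the ring of finite sums $\sum c_\theta t^\theta$, with $c_\theta\in k$ and $\theta\in\gq$. We call $c_0$ the \emph{constant term} of such a sum. The fraction field of $k[t^{\gq}]$ contains $k(t)^{\rm perf}$. Let $S_1$ (respectively, $S_2$) be the subring spanned by the powers $t^\theta$ with $\theta\geq0$ (respectively, $\theta\leq0$). Notice that $S_1\cap S_2=k$.

For $j\in\gz[1/p]$ and $g\in K^{\rm perf}$ with $\nu(g)\geq j$, define
\[
\lambda_j(g)=t^{jh\alpha_2}\,(g/\eta^j)|_C .
\]
The map $\lambda_j$ is $k$-linear and vanishes exactly on the elements of value larger than $j$. The \emph{initial coefficient} of $g\neq0$ is $\lambda(g)=\lambda_{\nu(g)}(g)$, and $\lambda(gg')=\lambda(g)\lambda(g')$. From (e) and (\ref{ratio}) we get
\[
\lambda(\eta)=t^{h\alpha_2},\qquad \nu(F_1)=\nu(F_2)=M,\qquad \lambda(F_1)=\lambda(F_2)=1.
\]

\begin{lem}\label{init}
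Let $i\in\{1,2\}$ and let $g\in K^{\rm perf}$ be a non-zero element such that $g^{p^n}\in R_i$ for some integer $n\geq0$. Then $\lambda(g)\in S_i$. If the constant term of $\lambda(g)$ is not zero, then $\nu(g)\in p^{-n}M\gz$.
\end{lem}

\begin{proof}
The Frobenius map of $k[t^\gq]$ is bijective and preserves both $S_i$ and the vanishing of the constant term. So we can assume that $n=0$. We treat the case $i=1$; for $i=2$, replace $t$ with $1/t$.

The normalization of $C$ is the projective line with coordinate $t$. The function $x$ vanishes at $o_1$, its inverse vanishes at $o_2$ and, by Proposition \ref{geom}(2), $x$ is a unit at the remaining points of $C$. Since $x=t^h$, the only point over $o_1$ is $t=0$ and the only point over $o_2$ is $t=\infty$.

Set $j=\nu(g)$ and write $\lambda(g)=t^\theta\varphi(t)$, where $\theta\in\gq$ and $\varphi\in k(t)$ has neither a zero nor a pole at $t=0$. Near any point of $C\setminus\{o_2\}$, the divisor of $g^M/F_1^j$ is $M(\divi(g)-jC)$, which is effective. As $X$ is normal, $g^M/F_1^j\in R_1$. Hence its restriction to $C$, which is $\lambda(g)^M$, is a polynomial in $t$. Therefore $\theta\geq0$ and $\varphi\in k[t]$, so that $\lambda(g)\in S_1$.

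If the constant term is not zero, then $\theta=0$ and $g^M/F_1^j$ is a unit at $o_1$. Thus $\divi(g)=jC$ near $o_1$, and $M$ divides $j$ by Proposition \ref{geom}(2).
\end{proof}

\subsection{Finite generation}

We will use the following standard fact \cite[Section 1.1.2]{adhl}: if a finitely generated $k$-algebra is graded by an abelian group, then the sum of its components over a finitely generated submonoid is again a finitely generated algebra. Such a sum is called a Veronese subalgebra. The next lemma is also well known.

\begin{lem}\label{nfg}
Let $D\neq0$ be an effective nef Cartier divisor on a normal projective variety $Y$, and $H$ an ample Cartier divisor. If $h^0(Y,iD)=1$ for all $i\geq0$, then $\bigoplus_{i,j\geq0}H^0(Y,iD+jH)$ is not finitely generated.
\end{lem}

\begin{proof}
Suppose that there are finitely many homogeneous generators, of non-zero degrees $(i,j)$. Choose a positive integer $c$ such that $i\leq cj$ for all those with $j>0$. The generators with $j=0$ vanish on $D$. Then every section of every positive multiple of $(c+1)D+H$ vanishes on $D$, which is impossible because this divisor is ample.
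\end{proof}

\section{A criterion for the rigidity of all the multiples of $C$}\label{CRIT}

We denote by $\ord_p$ the $p$-adic valuation of $\gq$. The hypothesis on $\ord_p(r)$ below is modelled on a classical fact: the first ramification break of a non-trivial $k$-automorphism of $k[\![w]\!]$ of $p$-power order is prime to $p$. The proof does not use that fact.

\begin{teo}\label{crit}
Let $(\Delta,\xi)$ be an admissible pair such that $p\nmid M$. Assume that there exist an integer $s\geq0$ and distinct elements $W_1\in R_1$ and $W_2\in R_2$, with $\nu(W_i)=p^sM$ and $\lambda(W_i)=1$, satisfying the following conditions:
\begin{itemize}
\item[(i)] the positive integer $r=\nu(W_2/W_1-1)$ satisfies $r<M$ and $\ord_p(r)\neq s$;
\item[(ii)] $\lambda(W_2/W_1-1)$ belongs to $k[t^\gq]$ and has non-zero constant term.
\end{itemize}
Then $R_1\cap R_2=k$.
\end{teo}

\begin{proof}
Set $U_i=W_i^{1/p^s}$, so that $\nu(U_i)=M$ and $\lambda(U_i)=1$. Write $U_2=U_1(1+\gamma)$. Then $\nu(\gamma)=r/p^s$ and $\lambda(\gamma)$ has non-zero constant term. Consider a positive integer $n=p^cn'$, where $p\nmid n'$. The element
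\[
U_2^n-U_1^n=U_1^n\left((1+\gamma^{p^c})^{n'}-1\right)
\]
has value
\[
\delta(n):=nM+p^{c-s}r=p^c\left(n'M+r/p^s\right),
\]
and its initial coefficient $n'\lambda(\gamma)^{p^c}$ has non-zero constant term.

The function $\delta$ has two properties. Firstly, {\it it is injective}. Indeed, $\ord_p(n'M)=0$ and $\ord_p(r/p^s)\neq0$, so
\[
\ord_p\delta(n)=c+\min\{0,\ord_p(r/p^s)\}.
\]
Thus $\delta(n)$ determines $c$, and then $n$. Secondly, {\it it takes no value in $M\gz[1/p]$}, because $p\nmid M$ and $0<r<M$.

Suppose that $f\in R_1\cap R_2$ is not constant. It is regular along the complete curve $C$, so after subtracting a constant we can assume that $\nu(f)>0$. We are going to construct integers $0<n_1<n_2<\cdots$ and elements $c_1,c_2,\ldots\in k^*$ such that, for every $N\geq1$, the polynomial $\Phi_N(Z)=\sum_{l=1}^Nc_lZ^{n_l}$ satisfies
\begin{equation}\label{ind}
\nu\left(f-\Phi_N(U_1)\right)>n_NM\qquad\mbox{and}\qquad n_NM<\delta(n_1).
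\end{equation}
The second inequality cannot hold for all $N$, and this contradiction will prove the theorem.

By Lemma \ref{init}, $\lambda(f)\in S_1\cap S_2=k$ and $\nu(f)$ is a multiple of $M$. So we can start with $c_1=\lambda(f)$ and $n_1=\nu(f)/M$. Assume that $\Phi_N$ has been constructed, and set
\[
g_i=f-\Phi_N(U_i),\qquad \mu=\min_{1\leq l\leq N}\delta(n_l),\qquad
c=\min\{s,\ord_p n_1,\ldots,\ord_p n_N\}.
\]
Then $g_i^{p^{s-c}}\in R_i$ for $i=1,2$. By the injectivity of $\delta$, exactly one summand of
\[
g_1-g_2=\sum_{l=1}^Nc_l\left(U_2^{n_l}-U_1^{n_l}\right)
\]
has the least value. Therefore $\nu(g_1-g_2)=\mu$ and $\lambda_\mu(g_1-g_2)$ has non-zero constant term.

We claim that $\nu(g_1)<\mu$. Otherwise both $g_1$ and $g_2$ have value at least $\mu$. As $\mu\notin M\gz[1/p]$, Lemma \ref{init} shows that $\lambda_\mu(g_1)$ and $\lambda_\mu(g_2)$ have zero constant term. Then so does their difference, which is false.

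Set $j=\nu(g_1)$. Since $j<\mu=\nu(g_1-g_2)$, we have $\nu(g_2)=j$ and $\lambda(g_1)=\lambda(g_2)$. By Lemma \ref{init}, this initial coefficient is a non-zero element of $S_1\cap S_2=k$, and $j\in p^{c-s}M\gz$.

Next we show that $c=s$. If $c<s$, then $c=\ord_p n_l$ for some $l\leq N$. Both $j$ and $n_lM$ belong to $p^{c-s}M\gz$, and $j>n_lM$ by (\ref{ind}). Hence
\[
j\geq n_lM+p^{c-s}M>n_lM+p^{c-s}r=\delta(n_l)\geq\mu,
\]
which contradicts the claim. Thus $c=s$ and $j\in M\gz$. Now $n_{N+1}=j/M$ and $c_{N+1}=\lambda(g_1)$ have the required properties, because $n_NM<j<\mu\leq\delta(n_1)$.
\end{proof}

\begin{cor}\label{nonmds}
Under the assumptions of Theorem \ref{crit}, $h^0(X,jC)=1$ for all $j\geq0$, and $X$ is not a Mori dream space.
\end{cor}

\begin{proof}
Suppose that $|jC|$ contains a divisor different from $jC$. Removing its component along $C$, we get a non-zero effective divisor $G$, not containing $C$, which is linearly equivalent to $j'C$ for some $j'>0$. As $G\cdot C=0$, the divisors $G$ and $C$ are disjoint. A rational function with divisor $j'C-G$ is then a non-constant element of $R_1\cap R_2$, which contradicts Theorem \ref{crit}.

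Now apply Lemma \ref{nfg} to $D=MC$ and any ample Cartier divisor $H$. The classes of $D$ and $H$ are linearly independent, so the algebra in that lemma is a Veronese subalgebra of the Cox ring of $X$. Hence the Cox ring is not finitely generated.
\end{proof}

\section{The conjecture of Gonz\'alez-Anaya, Gonz\'alez and Karu}\label{CONJ}

In this section $p=2$ and $\Delta$ is the triangle with vertices $P_1=(-1/7,0)$, $P_2=(8/7,0)$ and $P_3=(3,7)$. Thus $m=3$, $h=M=7$ and
\[
\sigma_1=\{(i,j)\mid j\geq0,\ 49i\geq22j\},\qquad
\sigma_2=\{(i,j)\mid j\geq0,\ 49i\leq13j\}.
\]
Following \cite{ggk3}, consider
\[
\xi=1+x(1+y+y^2)+x^2y^4+x^3y^7.
\]
We take $b=1$ and $\ell=2$, so that $A=xy^2+1$ and $B=y+1$. Set also $A'=xy^3+1$ and $a'=A'/B$. Expanding the products in characteristic two, one finds
\begin{equation}\label{ids}
\xi=A^2A'+xB^3=A^3+xB(A')^2,\qquad A'+B=yA.
\end{equation}
After dividing by powers of $B$, these identities become
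\begin{equation}\label{ids2}
\eta=a^2a'+x=a^3+x(a')^2,\qquad y=(a'+1)/a.
\end{equation}

\begin{lem}
The pair $(\Delta,\xi)$ is admissible.
\end{lem}

\begin{proof}
The Newton polygon of $\xi$ has vertices $(0,0)$, $(1,0)$, $(3,7)$, and $\operatorname{mult}_e\xi\geq3$ by (\ref{ids}). At these vertices, the form $i$ takes the values $0,1,3$ and the form $2i-j$ takes the values $0,2,-1$. This gives (a) and (b), while (c) and (d) are clear. Finally, let $t$ be the restriction of $a'$ to the curve $\xi=0$. By (\ref{ids2}), on this curve $x=a^2t$ and $a^3=xt^2$. Hence $a=t^3$, $x=t^7$ and $y=(t+1)/t^3$, which proves (e).
\end{proof}

\begin{teo}\label{teoA}
It holds that $h^0(X,jC)=1$ for all $j\geq0$, and $X$ is not a Mori dream space.
\end{teo}

\begin{proof}
Set $u=\eta/x$ and $v=\eta/a^3$. Both have value $1$ and, since $\lambda(\eta)=t^8$, their initial coefficients are $\lambda(u)=t$ and $\lambda(v)=t^{-1}$. By (\ref{ids2}), $1+u=a^2a'/x$ and $1+v=x(a')^2/a^3$. Therefore
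\begin{equation}\label{coc}
\frac{a^7}{x^3}=\frac{1+u^2}{1+v}.
\end{equation}

We are going to cancel $v$, to first order, with the function
\[
z=\eta\left(\frac{y}{x}+\frac{aa'}{x^2}\right)
=\frac{x^{-1}y\,\xi}{B^3}+\frac{x^{-2}AA'\,\xi}{B^5}.
\]
The translates by $P_2$ of the supports of $x^{-1}y$ and $x^{-2}AA'$ consist of the points
\[
(1/7,1)\qquad\mbox{and}\qquad(-6/7,0),\ (1/7,2),\ (1/7,3),\ (8/7,5),
\]
all of which lie in $\sigma_2$. Since $\operatorname{mult}_e(AA')=2$, Lemma \ref{member} shows that $z\in R_2$. Using (\ref{ids2}) again,
\[
v+z=\eta\,\frac{x^2+(a'+1)a^2x+a^4a'}{a^3x^2}
=\eta\,\frac{(x+a^2a')(x+a^2)}{a^3x^2}
=\eta^2\,\frac{x+a^2}{a^3x^2}.
\]
Thus $\nu(v+z)=2$ and $\lambda(v+z)=t^{16}(t^7+t^6)/t^{23}=1+t^{-1}$.

By (\ref{coc}), the function $\Theta=(1+z)a^7/x^3$ can be written as
\[
\Theta=(1+u^2)\left(1+\frac{v+z}{1+v}\right).
\]
Hence $\nu(\Theta-1)=2$ and $\lambda(\Theta-1)=t^2+1+t^{-1}$. The same value and initial coefficient are obtained for $\Theta^3-1$.

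Take $W_1=F_1\in R_1$ and $W_2=(1+z)^3F_2\in R_2$. By (\ref{ratio}), $W_2/W_1=\Theta^3$. So the assumptions of Theorem \ref{crit} hold with $s=0$, $r=2$ and $M=7$, and the result follows from Corollary \ref{nonmds}.
\end{proof}

\section{Families in every positive characteristic}\label{FAM}

Now $p$ is any prime. Fix an integer $m\geq2$ and a power $q=p^s$. Set $h=m+1$, $d=q+1$ and
\[
q=h\kappa+c,\qquad \kappa=\lfloor q/h\rfloor,\qquad 0\leq c\leq m.
\]
We assume that $p\nmid h\kappa$. In particular $\kappa\neq0$, and so $q>m$. Let $\Delta$ be the triangle of Theorem B, that is,
\[
\alpha_1=-\frac{1}{hd},\qquad \alpha_2=m-1+\frac{q}{hd},\qquad P_3=(m,h).
\]
Since $q$ and $hd$ are coprime, $\alpha_1$ and $\alpha_2$ have denominator $M=hd$, which is prime to $p$. The cones at $P_1$ and $P_2$ are
\begin{align*}
\sigma_1&=\{(i,j)\mid j\geq0,\ hi\geq(m+1/M)j\},\\
\sigma_2&=\{(i,j)\mid j\geq0,\ hi\leq(1-q/M)j\}.
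\end{align*}
We take $b=m-1$ and $\ell=1$, so that $A=xy-1$ and $B=y-1$. The polynomial $A^h-x^mB^h$ vanishes for $x=1$, and we define
\[
\xi=\frac{A^h-x^mB^h}{x-1}.
\]
This is an equation of the curve of multiplicity $m$ studied in \cite{ggk1}. As $(x-1)/B=a-x$, we have
\begin{equation}\label{ids3}
a^h-x^m=\eta\,(a-x),\qquad y=\frac{a-1}{a-x}.
\end{equation}

\begin{lem}
The pair $(\Delta,\xi)$ is admissible.
\end{lem}

\begin{proof}
The polynomial $A^h-x^mB^h$ has multiplicity at least $m+1$ at $e$. Its Newton polygon has vertices $(0,0)$, $(m,0)$, $(m+1,h)$ and $(m,h)$, so it is the Minkowski sum of the segment $[0,1]\times\{0\}$ and the triangle with vertices $(0,0)$, $(m-1,0)$, $(m,h)$. This proves (a). At the vertices of that triangle, the form $i$ takes the values $0,m-1,m$ and the form $i-j$ takes the values $0,m-1,-1$, which gives (b). Condition (c) holds because $h(\alpha_2-\alpha_1)=h(m-1)+1=m^2$, and (d) is clear. Finally, let $t$ be the restriction of $x/a$ to the curve $\xi=0$. On this curve $a^{m+1}=x^m$, so $a=t^m$ and $x=t^h$. Now (e) follows from the second equality in (\ref{ids3}).
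\end{proof}

Consider the functions
\[
u=\frac{\eta}{x^{m-1}},\qquad v=\frac{\eta\,a}{x^m},\qquad
\varepsilon=\frac{a^h}{x^m}-1.
\]
By (\ref{ids3}), $\varepsilon=v-u$. Since $h\alpha_2=m^2-1/d$, these three functions have value $1$ and
\begin{equation}\label{inits}
\lambda(u)=t^{q/d},\qquad\lambda(v)=t^{-1/d},\qquad
\lambda(\varepsilon)=t^{-1/d}-t^{q/d}.
\end{equation}
Here we will cancel $u$ and $v$ only after raising them to the $q$th power. The choice of $\Delta$ makes the initial coefficient of $uv^q$ constant, and this is the term which survives.

\begin{lem}\label{zz}
The function $z_1=u/(1+\varepsilon)$ belongs to $R_1$, and the function $z_2=v^q/(1+\varepsilon)^\kappa$ belongs to $R_2$.
\end{lem}

\begin{proof}
Substituting $1+\varepsilon=a^h/x^m$, we get
\[
z_1=\frac{xB\,\xi}{A^{m+1}},\qquad
z_2=\frac{x^{m(\kappa-q)}A^c\,\xi^q}{B^{mq+c}}.
\]
We apply Lemma \ref{member} to both. The support of $xB$ is $\{(1,0),(1,1)\}$. Its translate by $P_1$ lies in $\sigma_1$ because $h-1/d\geq m+1/(hd)$. So $z_1\in R_1$.

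The translate by $qP_2$ of the support of $x^{m(\kappa-q)}A^c$ consists of points $(i,j)$ with $0\leq j\leq c$ and $i=q\alpha_2+m(\kappa-q)+j$. For such a point,
\begin{align*}
hi&=q(m^2-1/d)+m(q-c)-mq(m+1)+(m+1)j\\
&=j-q/d-m(c-j)\\
&\leq j-q/d\ \leq\ (1-q/M)j,
\end{align*}
where the last inequality holds because $j\leq h$. So $z_2\in R_2$.
\end{proof}

\begin{teo}\label{teoB}
It holds that $h^0(X,jC)=1$ for all $j\geq0$, and $X$ is not a Mori dream space.
\end{teo}

\begin{proof}
Write $O(n)$ for any element of value at least $n$. Since $q$ is a power of $p$,
\[
(1+\varepsilon)^q=1+v^q-u^q,\qquad z_1^q=u^q+O(2q),
\]
while $z_2=v^q-\kappa\,\varepsilon v^q+O(q+2)$. As $2q\geq q+2$, it follows that
\[
\Theta:=\frac{(1+\varepsilon)^q(1+z_1^q)}{1+z_2}=1+\kappa\,\varepsilon v^q+O(q+2).
\]
By (\ref{inits}) and the assumption $p\nmid\kappa$,
\[
\nu(\Theta-1)=d,\qquad\lambda(\Theta-1)=\kappa\,(t^{-1}-1).
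\]

Lemma \ref{zz} shows that $1+z_1^q$ is a unit of $R_1$ and $1+z_2$ is a unit of $R_2$. Hence
\[
W_1=\frac{F_1^q}{(1+z_1^q)^{md}}\in R_1,\qquad
W_2=\frac{F_2^q}{(1+z_2)^{md}}\in R_2.
\]
Both functions have value $p^sM$ and initial coefficient $1$. By (\ref{ratio}), $F_2/F_1=(1+\varepsilon)^{md}$, and so $W_2/W_1=\Theta^{md}$.

Write $m=p^nm'$ with $p\nmid m'$. Since $p\nmid d$, we obtain
\[
r=\nu(W_2/W_1-1)=p^nd,\qquad
\lambda(W_2/W_1-1)=m'd\left(\kappa\,(t^{-1}-1)\right)^{p^n}.
\]
This initial coefficient has non-zero constant term. Moreover, $r\leq md<M$, and $\ord_p(r)=n<s$ because $p^n\leq m<q$. Thus the assumptions of Theorem \ref{crit} hold, and Corollary \ref{nonmds} concludes the proof.
\end{proof}

\begin{rem}
{\rm For $p\geq5$ one can take $m=2$ and $q=p$. The triangle then has vertices
\[
\left(\frac{-1}{3(p+1)},0\right),\qquad\left(1+\frac{p}{3(p+1)},0\right),\qquad(2,3),
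\]
and $\xi=1+x-3xy+x^2y^3$. For $p=2$ one can take $(m,q)=(2,4)$, and for $p=3$ one can take $(m,q)=(4,9)$.}
\end{rem}

\section{An application to symbolic Rees algebras}\label{REES}

Let $\Delta$ be one of the triangles in Sections \ref{CONJ} and \ref{FAM}. The primitive inner normal vectors of its sides are $w_0=(0,1)$ and
\[
w_1=(49,-22),\qquad w_2=(-49,13)
\]
in the first case, or
\[
w_1=(hM,-mM-1),\qquad w_2=(-hM,M-q)
\]
in the second one. In both cases $w_1+w_2=-(m^2M/h)\,w_0$ and $|\det(w_1,w_2)|=(mM)^2$. With respect to the sublattice generated by $w_1$ and $w_2$, the fan of $X_\Delta$ is therefore the fan of $\gp^2$. If $p\nmid mM$, this gives an isomorphism $X_\Delta\cong\gp^2/G$, where $G$ is a reduced subgroup of order $(mM)^2$ of the torus of $\gp^2$.

\begin{rem}\label{fake}
{\rm The vectors $w_0,w_1,w_2$ generate a sublattice of index $hM$. Thus the class group of $X_\Delta$ has a torsion subgroup of order $hM$, and $X_\Delta$ is not a weighted projective plane. It also follows that, for fixed $m$, different values of $q$ in Theorem \ref{teoB} give non-isomorphic surfaces $X$.}
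\end{rem}

\begin{teo}\label{teoC}
Assume that $p\nmid mM$, and let $I$ be the homogeneous ideal of the finite set $G\subset\gp^2$. Then the symbolic Rees algebra $\bigoplus_{j\geq0}I^{(j)}$ is not Noetherian. There is such a group $G$ of order $21^2$ if $p=2$, of order $200^2$ if $p=3$, and of order $36(p+1)^2$ if $p\geq5$.
\end{teo}

\begin{proof}
Let $Y$ be the blow-up of $\gp^2$ at the points of $G$, let $L$ be the pull-back of a line, and let $E_G$ be the sum of the exceptional curves. The quotient map $\gp^2\rightarrow X_\Delta$ is \'etale over $T$ and its fiber over $e$ is $G$, so $X=Y/G$. The pull-back $D$ of $MC$ is a non-zero effective nef divisor, linearly equivalent to $nL-mME_G$ for some positive integer $n$.

We have $h^0(Y,iD)=1$ for all $i\geq0$. Indeed, $G$ is abelian of order prime to $p$, so $H^0(Y,iD)$ has a basis of semi-invariant sections. The $|G|$th powers of two elements of this basis would descend to linearly independent sections of a multiple of $C$, contradicting Theorem \ref{teoA} or Theorem \ref{teoB}.

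The symbolic Rees algebra of $I$ is $\bigoplus_{i,j\geq0}H^0(Y,iL-jE_G)$. For $n'$ large enough, $H=n'L-E_G$ is ample. By Lemma \ref{nfg}, the Veronese subalgebra determined by $D$ and $H$ is not finitely generated. Hence the symbolic Rees algebra is not finitely generated over $k$ and, being positively graded, it is not Noetherian.

For the last statement, take the triangle in Section \ref{CONJ} if $p=2$, and the triangle in Section \ref{FAM} with $(m,q)=(4,9)$ if $p=3$ or with $(m,q)=(2,p)$ if $p\geq5$. The respective values of $mM$ are $21$, $200$ and $6(p+1)$, and each of them is prime to $p$.
\end{proof}

\end{document}
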